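# A short proof of the sharp minimax theorem for density estimation from biased data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efromovich (2004) found the exact minimax constant for estimating a Sobolev density from a biased sample and showed that the Efromovich–Pinsker estimator attains it. We give a short, self-contained proof. The local and restricted lower bounds both come from one prior: a random cosine series multiplied by a fixed cosine polynomial. The upper bound comes from an exact identity for the loss on one block and a fourth-moment estimate. An appendix shows that the global upper bound, as printed, fails for densities with vanishing mass on the interval of interest, and proves a version that covers them.

## 1. The theorem

We observe independent $Y_1,\dots,Y_n$ with density $wf/\mu(f)$, where $f$ is an unknown density on $\mathbb R$ and $\mu(f)=\int_{\mathbb R}wf$. The known function $w$ satisfies $0<c_1\le w\le c_2$ and is Riemann integrable on $[0,1]$.

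The $L^2$ norm $\|\cdot\|$ and the supremum norm $\|\cdot\|_\infty$ are taken over $[0,1]$. Fix an integer $m\ge1$ and $Q>0$. Put $\varphi_0=1$, $\varphi_j(x)=\sqrt2\cos\pi jx$ for $j\ge1$, and
$$\theta_j(h)=\int_0^1h\varphi_j,\qquad [h]^2=\sum_{j\ge1}(\pi j)^{2m}\theta_j(h)^2,\qquad \alpha=\frac{2m}{2m+1}.$$

Let $f_0$ be a density that is continuous and positive on $[0,1]$. We consider three kinds of classes of densities.

* **Local:** $\mathcal D=\{f:[f-f_0]^2\le Q,\ \|f-f_0\|_\infty<\rho\}$, where $\rho>0$.
* **Global:** $\mathcal H=\{f:[f]^2\le Q\}$, and $\mathcal H_p=\{f\in\mathcal H:\int_0^1f\ge p\}$ for $0<p\le1$.
* **Restricted:** $\mathcal H^{(n)}=\{f\in\mathcal H:\theta_j(f)=\theta_j(f_0)\text{ for }0\le j\le J_n\}$.

In the restricted case we assume, as in Assumption A of [1] and the paragraphs after it, that $[f_0]^2=Q$, $J_n\to\infty$, $J_n<\ln n$, and
$$Q_n:=\sum_{j>J_n}(\pi j)^{2m}\theta_j(f_0)^2\ge C_1(J_n+2)^{-C_2}$$
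for some $C_1,C_2>0$. In the other cases put $Q_n=Q$ and $J_n=0$. Define
$$v_f=\frac{\mu(f)f}{w},\qquad d(f)=\int_0^1v_f,\qquad R_n(f)=\big((2m+1)Q_n\big)^{1-\alpha}\Big(\frac{m\,d(f)}{\pi(m+1)n}\Big)^{\alpha}.$$
In the notation of [1], $Q_n=q_nQ$ and $1/R_n(f)=[I_{fw}q_n^{-1/2m}n]^\alpha$.

**The estimator.** Split $\{0,1,2,\dots\}$ into consecutive blocks $G_k$ of sizes $b_k$. Choose thresholds $0<t_k\le2$ and a cutoff $K=K_n$, and put $M=b_1+\dots+b_K$. With $1/\hat\mu=n^{-1}\sum_i1/w(Y_i)$, let
$$\hat\theta_j=\frac{\hat\mu}{n}\sum_{Y_i\in[0,1]}\frac{\varphi_j(Y_i)}{w(Y_i)},\qquad \hat d=\frac{\hat\mu^2}{n}\sum_{Y_i\in[0,1]}\frac1{w(Y_i)^2},\qquad \hat\Theta_k=\frac1{b_k}\sum_{j\in G_k}\hat\theta_j^2.$$
The Efromovich–Pinsker estimator is $\hat f=\sum_{k\le K}\lambda_k\sum_{j\in G_k}\hat\theta_j\varphi_j$, where $\lambda_k=1-\hat d/(n\hat\Theta_k)$ if $n\hat\Theta_k>(1+t_k)\hat d$, and $\lambda_k=0$ otherwise. We assume
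$$t_k\to0,\qquad \sum_k\frac1{b_kt_k^3}<\infty,\qquad \frac{\max G_k}{\min G_k}\to1,\qquad n^{1/3}=o(M),\qquad M=o(n).\tag{1}$$
The choice made in [1], namely $b_k=k^2$, $t_k=1/\ln(k+1)$ and $K=\lfloor n^{1/9}\ln n\rfloor$, satisfies (1).

**Theorem.**

(a) *For $\mathcal F=\mathcal D$, $\mathcal H^{(n)}$ or $\mathcal H_p$, with the infimum over all estimators,*
$$\inf_{\check f}\sup_{f\in\mathcal F}\frac{E_f\|\check f-f\|^2}{R_n(f)}\ge1+o(1).$$

(b) *For $\mathcal F=\mathcal H^{(n)}$ or $\mathcal H_p$,*
$$\sup_{f\in\mathcal F}\frac{E_f\|\hat f-f\|^2}{R_n(f)}=1+o(1).$$

Part (a) contains Theorems 1 and 2 of [1]. Part (b) is Theorem 3 of [1], with one necessary correction. Its display (2.14) has $\mathcal H$ in place of $\mathcal H_p$, and in that form it is false for every $m$, because $d(f)$ can be arbitrarily small. The appendix proves this. It also proves that
$$E_f\|\hat f-f\|^2\le R_n(f)+o(n^{-\alpha})\quad\text{uniformly over all of }\mathcal H.$$
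The proof of the Theorem does not use the appendix.

### Previous proofs

The constant, the linear weights and the prior variances go back to Pinsker [2]. The local formulation is due to Golubev [3]. The only proof I know for biased data is the original one [1].

Its lower bound cuts $[0,1]$ into a growing number of intervals, each with its own basis, bandwidth and share of $Q$. It glues the pieces with smooth cutoffs, bounds their derivatives, and corrects the total mass. It then invokes a theorem of Kahane on random series, a lemma of Pinsker, and the proof of an earlier lower bound. The restricted class needs a second, modified construction. The van Trees inequality [4, 5] simplifies the Bayesian step of such arguments. However, the van Trees proof for spatially varying noise in [6] still uses the partition and the cutoffs.

The upper bound in [1] passes through a pseudo-estimate and two oracles, and refers to earlier papers for the adaptation step. For direct data, blockwise oracle inequalities are proved in [7, 8]. The one in [8], which treats the same shrinkage rule, uses decoupling and exponential inequalities for U-statistics.

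### What is new

Two devices replace these arguments.

1. We multiply Pinsker's random series by one cosine polynomial $a\approx\sqrt{v_{f_0}}$. This bounds the Fisher information by the identity matrix while moving each frequency by a bounded amount. No partition, cutoff or derivative estimate is needed. The mass and low-frequency constraints hold exactly, so one argument covers all three classes.
2. The loss of the data-driven rule on a block satisfies the exact identity (7). This gives an oracle inequality valid for every sample, whose remainder needs only a fourth moment.

The other ingredients are standard, and we prove what we need of them. They are the van Trees argument with a bounded, nearly Gaussian prior, the comparison of blockwise weights with Pinsker's weights [9, Chapter 3], and a martingale moment inequality [10]. The second device was suggested by Stein's geometric picture of shrinkage; see [11].

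### Pinsker's bandwidth

Given $d=d(f)>0$, define $N>0$ by the first equation below. The second follows by substitution.
$$Q_n=(\pi N)^{2m}\,\frac{dN}{n}\int_0^1(x^m-x^{2m})\,dx,\qquad R_n(f)=\frac{dN}{n}\int_0^1(1-x^m)\,dx.\tag{2}$$
If $d$ is bounded away from $0$ and $\infty$, then $N\asymp(nQ_n)^{1/(2m+1)}$. Hence $\ln n=o(N)$ and $N=O(n^{1/3})$. Constants $C$ never depend on $n$ or on the unknown density.

## 2. The lower bound

For $\mathcal F=\mathcal H_p$, take $f_0$ uniform on $[0,1]$. Let $f_*=f_0$, except that in the restricted case we replace $f_0$ on $[0,1]$ by $\sum_{j\le J_n}\theta_j(f_0)\varphi_j$. In that case $\sum_j|\theta_j(f_0)|<\infty$. So in all cases $\int_{\mathbb R} f_*=1$ and $\|f_*-f_0\|_\infty\to0$.

Write $v=v_{f_0}$ and $d=d(f_0)$, and take $N$ from (2). Fix $0<\varepsilon<1$. Constants in this section may depend on $\varepsilon$.

**Step 1: the amplitude.** There is a cosine polynomial $a=\sum_{i\le L}a_i\varphi_i$ such that
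$$\|a^2/v\|_\infty<1,\qquad (1-\varepsilon)d<A:=\|a\|^2<d.\tag{3}$$
Indeed, $v$ is Riemann integrable, so some continuous $u$ satisfies $0\le u\le(1-\varepsilon/2)v$ and $\int_0^1u>(1-\varepsilon)d$. Since $v$ is bounded away from zero on $[0,1]$, any sufficiently close uniform approximation $a$ to $\sqrt u$ works.

For $j>L$, put $\psi_j=a\varphi_j$ on $[0,1]$ and $\psi_j=0$ elsewhere. The frequencies of $\psi_j$ lie in $[j-L,j+L]$, and
$$\|\psi_j\|^2=\int_0^1a(x)^2(1+\cos2\pi jx)\,dx=A.$$

**Step 2: the prior.** Take i.i.d. $\eta_j$ with mean $0$, variance $1$, and a compactly supported $C^1$ density of Fisher information at most $1+\varepsilon$. To obtain such a density, cut off the square root of the normal density smoothly and far out, then square, normalize and rescale.

In the rest of this section, $j$ runs over $\varepsilon N<j<N$. Put
$$\sigma_j^2=\frac{(N/j)^m-1}{n},\qquad \xi_j=\sigma_j\eta_j,\qquad h=a\sum_j\xi_j\varphi_j\,\mathbf 1_{[0,1]}=\sum_j\xi_j\psi_j,\qquad f_\xi=f_*+h.$$
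Since $|\xi_j|\le Cn^{-1/2}$, every realization satisfies
$$\|h\|_\infty\le CNn^{-1/2}\to0,\qquad \|h\|^2\le CN/n.\tag{4}$$
For large $n$, $h$ has no frequency in $[0,J_n]$. In particular $\int h=0$, so $f_\xi$ is a density. Moreover $v_{f_\xi}/v\to1$ uniformly in $x\in[0,1]$ and $\xi$. Thus $a^2\le v_{f_\xi}$ for large $n$, and $R_n(f_\xi)/R_n(f_0)\to1$ uniformly. Finally, for large $n$, $f_\xi\in\mathcal F$ whenever $[h]^2\le Q_n$.

**Step 3: the prior concentrates on $\mathcal F$.** By Step 1 and a Riemann sum for (2),
$$E[h]^2=\sum_j\sigma_j^2[\psi_j]^2\le A\sum_j\sigma_j^2\big(\pi(j+L)\big)^{2m}\le\big(A/d+o(1)\big)Q_n.$$
The sum $[h]^2=\sum_l(\pi l)^{2m}\theta_l(h)^2$ has $O(N)$ nonzero terms. The $l$th term depends only on those $\xi_j$ with $|j-l|\le L$, and is at most $CN^{2m}/n\le CQ_n/N$. Terms more than $2L$ apart are independent, so $\operatorname{Var}([h]^2)\le CQ_n^2/N$. As $A<d$, Chebyshev's inequality gives
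$$P(f_\xi\notin\mathcal F)\to0.\tag{5}$$

**Step 4: the van Trees argument.** By (4), all $f_\xi$ lie in an $L^2$ ball about $f_*$ of squared radius $CN/n$. Projecting $\check f$ onto this ball does not increase its distance to any $f_\xi$. We may therefore assume that $\|\check f-f_\xi\|^2\le CN/n$ always.

Let $S_j$ be the derivative in $\xi_j$ of the logarithm of the joint density of $(\xi,Y_1,\dots,Y_n)$. Integration by parts in $\xi_j$ gives
$$E\{(\check f-f_\xi)S_j\}=\psi_j.$$
Take real numbers $u_j$ and put $\psi=\sum_ju_j\psi_j$. Then $\sum_ju_jS_j$ is the score of the prior plus $n$ terms that are independent given $\xi$. The $i$th term is $\psi(Y_i)/f_\xi(Y_i)$ minus its conditional mean. Its conditional variance is at most
$$\int_0^1\frac{\psi^2}{v_{f_\xi}}=\int_0^1\frac{a^2}{v_{f_\xi}}\Big(\sum_ju_j\varphi_j\Big)^2\le\sum_ju_j^2.$$
Consequently
$$E\Big(\sum_ju_jS_j\Big)^2\le\sum_j\frac{u_j^2}{\kappa_j},\qquad \kappa_j:=\frac1{(1+\varepsilon)(n+\sigma_j^{-2})}=\frac{1-(j/N)^m}{(1+\varepsilon)n}.\tag{6}$$

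Let $\Psi=\sum_j\kappa_jS_j\psi_j$. Apply (6) with $u_j=\kappa_j\psi_j(x)$ and integrate over $x$ to get $E\|\Psi\|^2\le A\sum_j\kappa_j$. Hence
$$E\|\check f-f_\xi\|^2\ge2E\langle\check f-f_\xi,\Psi\rangle-E\|\Psi\|^2\ge A\sum_j\kappa_j.$$
By (5), the event $f_\xi\notin\mathcal F$ contributes $o(N/n)$ to the left side. Therefore
$$\sup_{\xi:\,f_\xi\in\mathcal F}E_{f_\xi}\|\check f-f_\xi\|^2\ge\frac{1-\varepsilon}{1+\varepsilon}\,\frac{dN}{n}\Big(\int_\varepsilon^1(1-x^m)\,dx-o(1)\Big),$$
uniformly in $\check f$. Compare with (2), let $n\to\infty$, and then let $\varepsilon\to0$. This proves (a). ∎

## 3. The upper bound

### 3.1 One block, without probability

**Lemma 1.** *Let $X=\vartheta+Z\in\mathbb R^b$, $s\ge0$, $\tau>0$ and $0<t\le2$. Put $\lambda=1-s/|X|^2$ if $|X|^2>(1+t)s$, and $\lambda=0$ otherwise. Define*
$$r=\frac{|\vartheta|^2\tau}{|\vartheta|^2+\tau},\qquad \delta=\max\Big\{\Big|\frac s\tau-1\Big|,\ \Big|\frac{|Z|^2}{\tau}-1\Big|,\ \Big|\frac{|X|^2}{|\vartheta|^2+\tau}-1\Big|\Big\}.$$
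*Then*
$$|\lambda X-\vartheta|^2\le(1+3t)\,r+24\,\tau\delta\,\mathbf 1\{\delta>t/12\}.$$

*Proof.* For any real $\lambda$, expanding the squares gives
$$|\lambda X-\vartheta|^2=(1-\lambda)|\vartheta|^2+\lambda|Z|^2-\lambda(1-\lambda)|X|^2.$$
Our $\lambda$ satisfies $\lambda(1-\lambda)|X|^2=\lambda s$ on both sides of the threshold. Hence
$$\boxed{\,|\lambda X-\vartheta|^2=(1-\lambda)|\vartheta|^2+\lambda\big(|Z|^2-s\big).\,}\tag{7}$$
It also satisfies $(1-\lambda)|X|^2\le(1+t)s$. This gives the crude bound
$$|\lambda X-\vartheta|^2=|Z-(1-\lambda)X|^2\le2|Z|^2+6s,\tag{8}$$
which is at most $8(1+\delta)\tau$ and settles the case $\delta>1/2$.

Now let $\delta\le1/2$ and $\beta=\tau/(|\vartheta|^2+\tau)$. Then $(1-2\delta)\beta\le s/|X|^2\le(1+4\delta)\beta$, so $1-\lambda\le(1+t)(1+4\delta)\beta$. By (7),
$$|\lambda X-\vartheta|^2\le(1+t)r+\delta(12r+2\lambda\tau).$$
Since $r\le\tau$, this settles the case $\delta>t/12$.

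If $\delta\le t/12$, it suffices to show that $\lambda\tau\le2r$. When $\lambda>0$, we have $4\delta\le t/(1+t)\le\lambda\le1-\beta+2\delta$. Thus $\lambda\le2(1-\beta)=2r/\tau$. ∎

### 3.2 A fourth moment

Fix $f\in\mathcal H$ and write $\theta_j=\theta_j(f)$, $v=v_f$, $d=d(f)$ and $B=\|v\|_\infty$. By Cauchy–Schwarz, $\sum_j|\theta_j|\le C$, so $d\le B\le C$.

The bounded variables $\omega_i=\mu(f)\mathbf 1_{[0,1]}(Y_i)/w(Y_i)$ satisfy
$$E\,\omega_ig(Y_i)=\int_0^1fg,\qquad E\,\omega_i^2g(Y_i)=\int_0^1vg\tag{9}$$
for bounded $g$. For a block $G$ of size $b$, let $V_i=\omega_i(\varphi_j(Y_i))_{j\in G}$. We use Lemma 1 with
$$X=\frac1n\sum_iV_i,\qquad \vartheta=EV_1=(\theta_j)_{j\in G},\qquad s=\frac b{n^2}\sum_i\omega_i^2,\qquad \tau=\frac{bd}{n}.$$

**Lemma 2.** *If $b\le nd$, then $\|\delta\|_{L^4}\le C\sqrt{B/(bd)}$.*

*Proof.* We use the following case of the Burkholder–Rosenthal inequality. Let $D_1,\dots,D_n$ be martingale differences, and write $E_{i-1}$ for expectation given the past. If $E(E_{i-1}D_i^2)^2\le\sigma^4$ and $ED_i^4\le n\sigma^4$ for all $i$, then
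$$\|D_1+\dots+D_i\|_{L^4}\le3\sigma\sqrt n\qquad(i\le n).\tag{10}$$
To prove it, let $u$ be the largest fourth moment of a partial sum. Apply $(x+y)^4\le x^4+4x^3y+8x^2y^2+3y^4$ at each step, and use Cauchy–Schwarz. This gives $u\le8n\sigma^2\sqrt u+3n^2\sigma^4$, which implies (10). For centred i.i.d. terms, the hypotheses hold if $ED_i^2\le\sigma^2$ and $D_i^2\le n\sigma^2$.

Put $U_i=V_i-\vartheta$ and $T_i=U_1+\dots+U_i$, so that $Z=T_n/n$. We have $|U_i|^2\le Cb\le CnB$. By (9), $E\langle V_i,e\rangle^2\le B$ for every unit vector $e$, and each coordinate of $V_i$ has second moment at most $2d$.

Apply (10) with $\sigma^2=Cd$ to $\omega_i^2-d$ and to each coordinate of $U_i$. Apply it with $\sigma^2=CB$ to $\langle U_i,e\rangle$. We obtain
$$\Big\|\frac s\tau-1\Big\|_{L^4}^2\le\frac C{nd}\le\frac{CB}{bd},\qquad \big\||T_i|^2\big\|_{L^2}\le Cnbd,\qquad \frac{\|\langle Z,e\rangle\|_{L^4}^2}{\tau}\le\frac{CB}{bd}.\tag{11}$$

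Next, $|T_n|^2-nE|U_1|^2$ is the sum of the martingale differences
$$D_i=2\langle U_i,T_{i-1}\rangle+|U_i|^2-E|U_i|^2.$$
With $H_i=|T_{i-1}|^2+b^2$, we have
$$E_{i-1}D_i^2\le CBH_i,\qquad D_i^2\le CnBH_i,\qquad \|H_i\|_{L^2}\le Cnbd.$$
So (10) applies with $\sigma^2=CBnbd$, and gives
$$\big\|n|Z|^2-E|U_1|^2\big\|_{L^4}\le C\sqrt{Bbd}.$$

Since $\varphi_j^2=1+\varphi_{2j}/\sqrt2$ for $j\ge1$,
$$E|U_1|^2-bd=\frac1{\sqrt2}\sum_{j\in G\setminus\{0\}}\theta_{2j}(v)-|\vartheta|^2.$$
By Cauchy–Schwarz and Bessel's inequality, the sum is at most $\sqrt b\,\|v\|\le\sqrt{Bbd}$ in absolute value. By Jensen's inequality, $|\vartheta|^2\le\min(B,2bd)\le\sqrt{2Bbd}$. Hence
$$\big\||Z|^2/\tau-1\big\|_{L^4}\le C\sqrt{B/(bd)}.$$

Finally, write $\vartheta=|\vartheta|e$ with $|e|=1$. Since $2|\vartheta|\sqrt\tau\le|\vartheta|^2+\tau$, the third term in $\delta$ is at most $\big||Z|^2/\tau-1\big|+|\langle Z,e\rangle|/\sqrt\tau$. Now (11) completes the proof. ∎

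### 3.3 Proof of (b)

For large $n$, $\mathcal H^{(n)}\subset\mathcal H_p$ with $p=\int_0^1f_0$. So on both classes $d\ge pc_1/c_2$, and for large $n$ Lemma 2 applies to every block with $k\le K$. All estimates below are uniform in $f$.

**Summing the blocks.** Let $\tilde f$ be $\hat f$ with $\hat\mu$ replaced by $\mu(f)$. The remainder in Lemma 1 is at most $C\tau\delta^4/t^3$. Parseval's identity and the two lemmas give $\|\tilde f-f\|^2\le\Omega+W$, where $W\ge0$ and
$$\Omega=\sum_{k\le K}(1+3t_k)r_k+\sum_{j\ge M}\theta_j^2,\qquad EW\le\frac{CB^2}{nd}\sum_k\frac1{b_kt_k^3}\le\frac{CB^2}{nd}.\tag{12}$$

**Estimating $\mu$.** The weights $\lambda_k$ do not depend on $\hat\mu$, so $\hat f=\gamma\tilde f$ with $\gamma=\hat\mu/\mu(f)$. Now $1/\gamma$ is an average of i.i.d. variables with mean $1$ and values in $[c_1/c_2,c_2/c_1]$. Hence $\gamma$ is bounded and $E(\gamma-1)^2\le C/n$.

Since $\Omega\le7\|f\|^2\le C$, we have $\|\tilde f\|^2\le C+2W$. Thus $E\|\hat f-\tilde f\|^2\le C(n^{-1}+EW)$, and the triangle inequality gives
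$$\big(E\|\hat f-f\|^2\big)^{1/2}\le\Omega^{1/2}+C\big(n^{-1}+EW\big)^{1/2}.\tag{13}$$
Here $n^{-1}+EW=O(1/n)=o(R_n(f))$. It remains to bound the deterministic quantity $\Omega$.

**Comparing with Pinsker's weights.** Blocks with $\min G_k\le\ln n$ contain $O(\ln n)$ indices in total. Since $r_k\le\tau_k$, they contribute $O(n^{-1}\ln n)=o(R_n(f))$.

On the other blocks, $t_k=o(1)$ and $J_n<j\le j_k:=\max G_k\le(1+o(1))j$, uniformly for $j\in G_k$. In the formula
$$r_k=\min_{y}\sum_{j\in G_k}\Big(y^2\frac dn+(1-y)^2\theta_j^2\Big)$$
take $y=(1-(j_k/N)^m)_+$. For large $n$ we also have $M\ge N$, so $\theta_j^2\le(j/N)^{2m}\theta_j^2$ for $j\ge M$. Using $\sum_{j>J_n}(\pi j)^{2m}\theta_j^2\le Q_n$ and (2), we get
$$\begin{aligned}\Omega&\le o(R_n(f))+(1+o(1))\Big(\frac dn\sum_{j\ge1}\big(1-(j/N)^m\big)_+^2+\frac{Q_n}{(\pi N)^{2m}}\Big)\\&\le(1+o(1))\frac{dN}{n}\int_0^1\big((1-x^m)^2+x^m-x^{2m}\big)\,dx=(1+o(1))R_n(f).\end{aligned}\tag{14}$$
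Together with (13), this proves "$\le$" in (b). The reverse inequality is (a). ∎

## Appendix. Densities with vanishing mass on $[0,1]$

Here we use the blocks, thresholds and cutoff of [1], so $M\asymp n^{1/3}\ln^3n$.

**Proposition.**

(i) *Uniformly over $f\in\mathcal H$, $E_f\|\hat f-f\|^2\le R_n(f)+o(n^{-\alpha})$.*

(ii) *For $w\equiv1$ and every $m$ and $Q$, the supremum of $E_f\|\hat f-f\|^2/R_n(f)$ over $f\in\mathcal H$ with $d(f)>0$ tends to infinity.*

*Proof of (i).* If $d=0$, the risk is zero, so assume $d>0$. For fixed coefficients $\theta_j$, the quantity $\Omega$ increases with $d$. Apply (14) with $\max(d,d_0)$ in place of $d$, and let $d_0\to0$ after $n\to\infty$. This gives $\Omega\le R_n(f)+o(n^{-\alpha})$ uniformly. By the proof of (13), it suffices to find $W\ge0$ with $\|\tilde f-f\|^2\le\Omega+W$ and $EW=o(n^{-\alpha})$.

If $d\le n^{-1/3}$, let $W$ be the sum of the bounds (8) over the blocks. Then $EW\le10Md/n=O(n^{-1}\ln^3n)$.

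If $d>n^{-1/3}$, then $M\le nd$ for large $n$, so (12) holds. Split $\sum_j|\theta_j|$ at $j=d^{-1/2}$. Use $|\theta_j|\le\sqrt2\int_0^1f\le Cd$ below this point and Cauchy–Schwarz above it. This gives $B\le C(d^{1/2}+d^{(2m-1)/4})$, so $EW\le C(1+d^{m-3/2})/n$. This is $O(n^{-5/6})$ for $m=1$ and $O(1/n)$ for $m\ge2$, hence $o(n^{-\alpha})$ in both cases. ∎

*Proof of (ii).* Fix a nonzero smooth $g\ge0$ supported in $(1,2)$ with $\int(g^{(m)})^2\le Q$. For small $z>0$, let $f(x)=z^{m-1/2}g(x/z)$ on $[0,1]$, and put the remaining mass outside $[0,1]$. Integration by parts and Parseval's identity give $[f]^2=\|f^{(m)}\|^2\le Q$. Also
$$d=\int_0^1f\asymp z^{m+1/2},\qquad \|f\|^2\asymp d^2/z,\qquad \|f\|^2/R_n(f)\asymp(nd)^\alpha.$$

*Case $m\le2$.* Take $z=c/M$, with the constant $c$ so small that $\sum_{j<M}\theta_j^2\le2Md^2\le\|f\|^2/2$. The estimator has no frequency $j\ge M$, so its loss is at least $\|f\|^2/2$. Since $nd\asymp nM^{-m-1/2}\to\infty$, the ratio diverges.

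*Case $m\ge3$.* Choose $z$ so that $d=1/n$, and put $\ell=z^{-1.1}$. Then $\ell=O(n^{2.2/7})=o(M)$. With probability tending to $1/e$, exactly one observation $Y$ falls in $[0,1]$. On this event,
$$z<Y<2z,\qquad \hat\theta_j=\varphi_j(Y)/n,\qquad \hat d=1/n.$$
So $n\hat\Theta_k/\hat d$ is the average over $G_k$ of $\varphi_j(Y)^2$, which equals $1+\cos2\pi jY$ for $j\ge1$.

Since $Y\to0$ and $\ell Y\to\infty$, a fraction $1/3+o(1)$ of the integers $j\in[\ell/2,\ell]$ satisfy $\varphi_j(Y)^2\ge3/2$. Their blocks have length $O(\ell^{2/3})=o(1/z)$, so the corresponding block averages are at least $3/2-o(1)$. Their weights $\lambda_k$ are therefore at least $1/3-o(1)$.

Thus on this event $\|\hat f\|^2\ge c\ell/n^2$ for some $c>0$, whereas $\|f\|^2\asymp R_n(f)\asymp1/(zn^2)$. Since $\ell z\to\infty$, the ratio diverges. ∎
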